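# The Limits of Preclusion in Quantum Measure Theory

Claude

*Autonomous unpublished manuscript*

**Abstract**

Sorkin proposed that reality is a single history which avoids certain events of zero quantum measure, selected by "triads" of correlated events. I show that this criterion is contradictory even for equalities among three fair bits. I replace it, for finite quantum networks, by a covariant criterion which is provably consistent and which covers approximate and conditional preclusion. The main result is that the replacement is optimal for decoherent families of persistent variables. From the joint measure and causal order of such a family, finitely many linear programs give the exact frequency with which an event can be forced to occur in *every* history of nonzero amplitude. Consequently there is a unique strongest consistent preclusion rule based on these data. Variables obey the Born rule jointly if each begins in the past of the end of every other. Without this condition, two bits whose disagreement has measure zero can be forced to disagree in 99% of their instances.

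## Three Demands

Three things may be asked of a rule that tells us which events do not happen. It should be *consistent*, leaving some history available to be the real one. It should be *covariant*, using only the quantum measure and the causal order. And it should be *as strong as possible*.

Precluding every event of measure zero violates the first demand, since such events can cover the space of histories [1, 3]. Sorkin [1] therefore confined preclusion to certain three-way correlations, and conjectured that no contradiction would remain. He later reported that his definition admits "specious" correlations which let the unwanted preclusions back in [2]. He suspected that a better definition of correlation would repair it, and he left conditional preclusion open.

Related theorems show that a single history cannot obey the Born rule in every Lorentz frame [4, 5, 6], and extended Wigner's friend arguments have sharpened the conflict [7]. These results exhibit lists of predictions of which at least one must fail. On the other side, the Born rule can hold along any one foliation [8], and Galvan [9] proposed retaining the predictions common to all foliations. To my knowledge, the boundary between what can and cannot be retained has not been located.

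Theorem 1 below shows that the trouble with triads survives for the simplest correlations. Theorem 2 provides a consistent replacement. Theorem 3, the main result, is a matching converse, and it locates that boundary for every decoherent family of persistent variables.

## The Sum-over-histories on a Network

A *network* is a finite acyclic directed graph whose edges are called wires. Every wire begins at a vertex, and those ending at no vertex are *final*. Each wire has a finite alphabet, which labels an orthonormal basis of its Hilbert space. Each vertex carries an isometry from its incoming to its outgoing wires, so a vertex without inputs prepares a state.

Write $u\prec v$ if a directed path leads from $u$ to $v$. A causal relation along which nothing is sent is represented by a wire with a one-letter alphabet. "Copying" always means $|a\rangle\mapsto|a\rangle|a\rangle$, and a copy is removed by subtracting the original from it in a cyclic group.

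A *history* $\gamma\in\mathcal H$ assigns a letter to every wire. Its amplitude $\alpha(\gamma)$ is the product of the corresponding matrix elements. For events $S,T\subseteq\mathcal H$, put

$$\Psi(S)=\sum_{\gamma\in S}\alpha(\gamma)\,|\gamma_{\rm final}\rangle,\qquad D(S,T)=\langle\Psi(S),\Psi(T)\rangle,\qquad |S|=D(S,S).\tag{1}$$

Then $|S|$ is the quantum measure of [1], and $|\mathcal H|=1$. When $S$ prescribes values on certain wires, $\Psi(S)$ is found by running the network with projectors inserted on those wires. Call $\gamma$ *allowed* if $\alpha(\gamma)\ne0$. The other histories contribute to the measure of no event.

A *foliation* is a total ordering of the vertices extending $\prec$. Its $t$-th *leaf* consists of the wires emitted, but not absorbed, by the first $t$ vertices. For events defined on one leaf, (1) is the Born probability in the state on that leaf.

## Why Triads Fail

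The only quantum ingredient needed for the counterexamples is the state of Greenberger, Horne and Zeilinger [10], used much as in Leegwater's thought experiment [6]:

$$|G\rangle=\tfrac12\big(|000\rangle-|011\rangle-|101\rangle-|110\rangle\big).$$

Pass each qubit through a Hadamard gate $\mathsf H$. Let $a_k$ and $y_k$ be the letters of qubit $k$ before and after its gate, and define, modulo 2,

$$b_k=1+\sum_{l\ne k}y_l .$$

We will use two facts.

**(F1)** *If $\mathsf H$ is applied to the two qubits other than $k$, every basis component of the resulting state has $a_k=b_k$.* This follows by symmetry from

$$(1\otimes\mathsf H\otimes\mathsf H)|G\rangle=\tfrac12|0\rangle\big(|01\rangle+|10\rangle\big)-\tfrac12|1\rangle\big(|00\rangle-|11\rangle\big).$$

**(F2)** *In every allowed history, $a_k\ne b_k$ for exactly one or three values of $k$.* Indeed $\sum a_k=0$, while $\sum b_k=1$.

Now recall the criterion of [1]. Regions $I$ and $II$ are spacelike, and $III$ is their common future. Each region $R$ has a partition of $\mathcal H$ into events $E^R_i$ defined in $R$. Suppose that $E^I_i\cap E^{II}_j\cap E^{III}_k$ has measure zero whenever $i,j,k$ are not all equal, and that this stays true when each factor is replaced by any sub-event defined in the same region. Then those intersections are precluded.

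**Theorem 1.** *There is a network in Minkowski spacetime with six triads whose precluded events cover $\mathcal H$. In each triad, $I$ and $II$ are single points, and each region has two alternatives of measure $1/2$.*

*Proof.* Prepare $|G\rangle$ on one wire whose four letters are the strings of even parity. Copy it, pass the two wires through spacelike points $u,u'$, reunite them and remove the copy. Send the three bits to three small, mutually spacelike laboratories. In laboratory $k$, copy the bit, pass the two wires through spacelike points $u_k,u_k'$, remove the copy and apply $\mathsf H$. Finally, send all the $y_k$ to a common point $z$.

For each $k$ there are two triads. The first has $I=\{u\}$ and $II=\{u'\}$, and compares the $k$-th bit at $u$, the $k$-th bit at $u'$, and the bit at $u_k$. These agree in all allowed histories, so the criterion is met.

The second has $I=\{u_k\}$ and $II=\{u'_k\}$, and compares the bits at these points with $b_k$, read at $z$. On allowed histories, everything in its three regions is a function of $(a_k,y_1,y_2,y_3)$. By (F1), an event fixing these four bits with $a_k\ne b_k$ has $\Psi=0$. Since $\Psi$ is additive, the criterion is met for all sub-events.

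In a history escaping all six triads, the $k$-th bit at $u$ equals $b_k$ for every $k$. But the string at $u$ has even parity and $(b_1,b_2,b_3)$ has odd parity. ∎

## A Criterion for Preclusion

Instead of looking for a special kind of correlation, we can ask what holds however the network is foliated. Call a probability distribution $P$ on $\mathcal H$ *admissible* if, for some foliation,

$$P(S)=|S|\quad\text{for every $S$ defined on one leaf},\tag{2}$$

$$P(S)\le\max\big(0,\;1+|S|-|\mathcal H\setminus S|\big)\quad\text{for every $S$ fixing all letters on two consecutive leaves}.\tag{3}$$

Define

$$\|E\|=\max\{P(E):P\text{ admissible}\}.\tag{4}$$

The criterion is that *$E$ is precluded when $\|E\|=0$*, and $\epsilon$-precluded when $\|E\|\le\epsilon$. It distinguishes no foliation.

(Taking an extremum over foliations is Galvan's idea [9], formulated there for Bohmian trajectories. The bound (3) is a discrete-time relative of Bell's jump rates [11, 12]. The use of network flows in the next proof follows Aaronson [13], with different capacities.)

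**Theorem 2.** *Every foliation has an admissible distribution. Hence $\|\cdot\|$ is monotone and subadditive, with $\|\mathcal H\|=1$. For any events $E_1,\dots,E_M$, some allowed history avoids every precluded event and lies in at most $\sum_i\|E_i\|$ of the $E_i$.*

*Proof.* Let $\psi$ and $\psi'=U\psi$ be the states on consecutive leaves, whose configurations we denote by $\eta$ and $\zeta$. If $S$ fixes $\eta$ and $\zeta$, then

$$1+|S|-|\mathcal H\setminus S|=2\,{\rm Re}\,D(S,\mathcal H)=2\,{\rm Re}\big(\overline{\psi'(\zeta)}\,U_{\zeta\eta}\,\psi(\eta)\big)=:w(\eta,\zeta).$$

Consider the flow problem with capacity $|\psi(\eta)|^2$ from a source to $\eta$, capacity $\max(0,w)$ from $\eta$ to $\zeta$, and capacity $|\psi'(\zeta)|^2$ from $\zeta$ to a sink. Take a cut whose source side contains a set $J$ of $\eta$'s and a set $J'$ of $\zeta$'s. Let $\phi$ be $U$ applied to the restriction of $\psi$ to $J$, and let $\chi$ be the restriction of $\psi'$ to $J'$. Since $\langle\psi',\phi\rangle=\langle\phi,\phi\rangle$, the capacity of the cut is at least

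$$1-\langle\phi,\phi\rangle+\langle\chi,\chi\rangle+2\,{\rm Re}\langle\psi'-\chi,\phi\rangle=1+\langle\phi-\chi,\phi-\chi\rangle\ge1 .$$

By the max-flow min-cut theorem, a unit flow exists. It is a joint distribution of $(\eta,\zeta)$ with the Born marginals, bounded by $\max(0,w)$. It changes no wire common to the two leaves, since $U$ does not. Chaining these distributions into a Markov process gives an admissible $P$.

If a history has a vanishing matrix element, then $w=0$ at that step. So every admissible $P$ is supported on allowed histories, and by (4) its support avoids all precluded events. The expected number of the $E_i$ that occur is at most $\sum_i\|E_i\|$, and some history in the support does not exceed this expectation. ∎

In particular, it takes at least $1/\epsilon$ events, each $\epsilon$-precluded, to cover $\mathcal H$. This is the same guarantee that classical probability offers.

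To see what the criterion predicts, we need the notion of a variable that lasts for a while. A *track* is a directed path from a vertex $s$ (its start) to a vertex $e$ (its end), together with a function of the letter on each of its wires, such that these functions have a common value in each allowed history. The direction of a freely moving particle is an example, and so is a memory that is later erased.

A *pattern* is a family of tracks with values $x=(x_1,\dots,x_n)$, such that no vertex is both a start and an end, and

$$D(\{x=c\},\{x=c'\})=\delta_{cc'}\,p(c).\tag{5}$$

The decoherence condition (5) is automatic if some leaf meets all the tracks. It is also automatic for perfect correlations of the kind used in triads. The *type* $\Pi$ of a pattern consists of the distribution $p$ on the product of the value sets, and the causal order on the set $Q$ of starts $s_i$ and ends $e_i$.

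Number $Q$ as $1,\dots,m$ in a way that extends its order. The tracks present after step $t$ are

$$L_t=\{i: s_i\le t<e_i\}.$$

Call a distribution $q$ *compatible* with $\Pi$ if, for some such numbering, $q$ and $p$ have the same marginal on every $L_t$. For a set $E$ of configurations, put

$$\beta(\Pi,E)=\max\{q(E): q\text{ compatible with }\Pi\}.\tag{6}$$

This is one linear program for each numbering.

Say that a family of tracks *overlaps* if $s_i\prec e_j$ for all its members $i,j$. Say that a configuration $c$ is *irreducibly null* if $p(c)=0$ while its marginal on any $n-1$ of the tracks is positive.

**Proposition 1.** *For any pattern of type $\Pi$:*

1. *$\|\{x\in E\}\|\le\beta(\Pi,E)$.*
2. *If an event $S$ concerns only an overlapping family of tracks, then $P(S)=|S|$ for every admissible $P$.*
3. *$\beta(\Pi,\{c\})=0$ if and only if every numbering has an $L_t$ on which the marginal of $p$ vanishes at $c$.*
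4. *If $c$ is irreducibly null, then $\beta(\Pi,\{c\})=0$ if and only if the whole pattern overlaps.*

*Proof.* The foliation of an admissible $P$ numbers $Q$, and the leaf just after vertex $t$ meets every track of $L_t$. By (2) and (5), the law of $x$ under $P$ is therefore compatible with $\Pi$. This proves 1. An overlapping family is wholly present just after the last of its starts, which proves 2.

For 3, a vanishing marginal forces $q(c)=0$. Conversely, suppose that in some numbering none vanishes. Generate $q$ by drawing, at each start $t$, the new values from $p$ conditioned on the values on $L_{t-1}$. By induction $q$ has the required marginals, and $q(c)>0$.

For 4, if the pattern overlaps then every numbering has an $L_t$ containing all the tracks. If instead $s_j\not\prec e_i$, some numbering puts $e_i$ before $s_j$, and then no $L_t$ contains them all. Now apply 3. ∎

Consider the electron scattering of [1], idealized as one vertex followed by free flight. The two directions are tracks with a common start, so they overlap. Thus the electrons emerge in opposite directions, and never at $90^\circ$, with no detectors and no third region. If they later traverse spacelike separated beam splitters, the Born correlations of their exit paths hold as soon as each path has persisted into the future of the other splitter.

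Likewise, records that survive to be compared at one place overlap. They obey the Born rule, and large deviations of their frequencies are $\epsilon$-precluded.

These conclusions are stable. Suppose a variable is only nearly conserved at a vertex. Form the matrix of absolute values of those matrix elements which change it, and let its operator norm be $\varepsilon$. Summing (3) shows that the change is $2\varepsilon$-precluded.

## The Criterion Cannot Be Strengthened

One might suspect that (6) is an artifact of working with foliations, or with classical probabilities. The next theorem shows otherwise. Its conclusion holds history by history. Distances between distributions are in total variation.

**Theorem 3.** *Let $q$ be compatible with $\Pi$, and let $\delta>0$. There is a network containing a finite list of patterns, each exactly of type $\Pi$, such that in every allowed history the empirical distribution of their values is within $3\delta$ of $q$.*

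Define a *pattern rule* to be any collection of pairs $(\Pi,E)$, read as precluding $E$ wherever a pattern of type $\Pi$ occurs. Call it consistent if, in every network, some allowed history escapes all its preclusions. Theorems 2 and 3, with Proposition 1, immediately give the following.

**Corollary.** *A pattern rule is consistent if and only if $\beta(\Pi,E)=0$ for all its pairs. There is therefore a unique strongest consistent pattern rule, and the criterion (4) implies it.*

*Moreover, $\beta(\Pi,E)$ is the least number $b$ with this property: for every finite list of patterns of type $\Pi$ in any network, some allowed history realizes $E$ in at most a fraction $b$ of them.*

For an illustration, take two spacelike separated fair bits whose disagreement has measure zero. One track can be numbered wholly before the other, so perfect anticorrelation is compatible. There is therefore a network in which every allowed history makes 99% of the listed pairs disagree. Adding a third perfectly correlated bit in their common future changes nothing. Sorkin's motive for region $III$ was that a correlation should persist, and that motive was sound. What must persist, however, is each of the correlated variables, into the future of the others' starts.

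*Proof of Theorem 3.* We first produce $q$ by a classical shuffle driven by coin tosses. We then replace the coins by the discrepancies $a_k+b_k$, which are invisible in the measure by (F1) but present in every allowed history by (F2).

*Step 1: a deterministic shuffle.* Fix a numbering for which $q$ is compatible. Each vertex $t$ is a start or an end but not both, so $L_{t-1}\cup L_t$ equals $L_t$ or $L_{t-1}$. Draw $x$ from $q$. For each $t$, draw $z^t$ from $p$ conditioned to agree with $x$ on $L_{t-1}\cup L_t$. Then each $z^t$ has law $p$, the configurations $z^t$ and $z^{t+1}$ agree on $L_t$, and $x_i=z^{s_i}_i$.

Let $\xi$ be the law of $z=(z^1,\dots,z^m)$. The functions on its support whose $m$ marginals coincide form a linear space defined by integer equations, so rational points are dense in that space. Approximating $(1-\delta/2)\xi$, with $\delta<1$, we obtain a rational $\xi'$ with equal marginals $p'$ and with $(1-\delta)\xi<\xi'<\xi$ on the support.

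Let $N$ be a common denominator of $\xi'$. Take a set $\Lambda$ of $N$ elements, label $N\xi'(z)$ of them by each sequence $z$, and leave the rest unlabelled. Let $\omega$ be a random configuration with law proportional to $p-p'$. Put $X(\lambda)=z^1(\lambda)$ for labelled $\lambda$, and $X(\lambda)=\omega$ otherwise. For uniform $\lambda$ and random $\omega$, the law of $X(\lambda)$ is exactly $p$.

Since the marginals of $\xi'$ coincide, there are permutations $\rho_t$ of the labelled elements, with $\rho_1$ the identity, such that $X(\rho_t\lambda)=z^t(\lambda)$. The permutation $\sigma_t=\rho_{t+1}\rho_t^{-1}$ preserves $X_i$ for all $i\in L_t$. Decomposing its cycles, we can write it as a product of transpositions with the same property.

Place a token uniformly in $\Lambda$. Move it by $\sigma_t$ between steps $t$ and $t+1$, and at each start $s_i$ record the value of $X_i$ at its current position. The law of the record is at least $(1-\delta)q$ pointwise, and so is within $\delta$ of $q$.

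*Step 2: a shuffle driven by fair coins.* Replace $\Lambda$ by $\Lambda\times\{1,\dots,\nu\}$, with $X$ ignoring the second coordinate. Replace each transposition $\lambda\leftrightarrow\lambda'$ by the $\nu^2$ transpositions $(\lambda,i)\leftrightarrow(\lambda',j)$, taken in lexicographic order of $(i,j)$, each performed with probability $1/2$. This is countercurrent exchange, used in [14] to approximate permutations by two-level thermalizations. Here is the estimate we need.

A token at $(\lambda,i)$ first meets the transposition $(i,1)$. After meeting $(i',j')$ it is next due to meet $(i',j'+1)$ or $(i'+1,j')$, with equal probabilities. It finishes on the $\lambda$ side only if at least $\nu$ of the first $2\nu-i$ tosses advance the second index. By Chebyshev's inequality this has probability at most $2\nu/i^2$. The expected number of starting positions on the $\lambda$ side that fail to cross is thus at most

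$$\sum_{i\ge1}\min(1,2\nu/i^2)\le2\sqrt{2\nu}.$$

Equally many fail on the other side. Our token is uniformly distributed before each exchange, independently of that exchange's coins. It therefore goes astray there with probability at most $4\sqrt{2\nu}/(N\nu)$. Choose $\nu$ so that the total over all exchanges is below $\delta$.

Rename the enlarged set $\Lambda$. We now have transpositions $\tau_1,\dots,\tau_R$, which we call rounds. Each is scheduled between some steps $t$ and $t+1$, and preserves $X_i$ for $i\in L_t$. If the token is moved by $\tau_r^{f_r}$, with independent fair bits $f_r$, the law of its record is within $2\delta$ of $q$.

*Step 3: a substitute for a coin.* A *link* consists of $h$ copies of $|G\rangle$, with variables $a_{g,j}$ and $b_{g,j}$ for $1\le g\le h$ and $j=1,2,3$. Set $a_{g,0}=b_{g,0}=0$. A *port* is a string $k\in\{0,1,2,3\}^h$. It *owns* the qubits $(g,k_g)$ with $k_g\neq0$, and it has two bits,

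$$A_k=\sum_g a_{g,k_g},\qquad B_k=\sum_g b_{g,k_g}\pmod 2 .$$

Thus $A_k$ depends only on qubits the port owns, and $B_k$ only on outcomes $y$ of qubits it does not own. By (F2), in every allowed history,

$$\sum_k(-1)^{A_k+B_k}=\prod_{g=1}^h\sum_{j=0}^3(-1)^{a_{g,j}+b_{g,j}}=\pm2^h .\tag{7}$$

The fraction of ports with $A_k\ne B_k$ is therefore $\frac12\pm2^{-h-1}$. Choose $h$ so that $R\,2^{-h-1}<\delta$.

*Step 4: the network.* There is one *cell* for each sequence of ports $\kappa=(\kappa_1,\dots,\kappa_R)$. In round $r$, the cells that agree in coordinates $r+1,\dots,R$ share a fresh link, to which cell $\kappa$ is attached at port $\kappa_r$.

Each cell contains two registers, the *dealer* and the *collector*. They run along separate chains of vertices and end as final wires. They are prepared in the normalized state proportional to $\sum_\pi|\pi\rangle|\pi\rangle$, summed over permutations of $\Lambda$. One common source prepares $\omega$, with amplitudes equal to the square roots of its probabilities, and gives each register a copy which it keeps.

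For each $\ell\in\Lambda$ the cell also contains a *slot*, which is a copy of $Q$ with its order realized by one-letter wires. The slots will carry our patterns. All cells follow the schedule of Step 2, as follows.

- **At a start $s_i$,** the dealer writes $X_i(\pi(\ell))$ on a fresh wire for each slot $\ell$. The wire goes to that slot's vertex $s_i$, is relayed unchanged to $e_i$, and is relayed from there to the collector. The middle segment is track $i$.
- **At an end $e_i$,** the collector subtracts $X_i(\pi(\ell))$ from the arriving wire, using its own $\pi$.
- **In the first half of round $r$,** the link's source sends each register a separate copy of each qubit owned by the cell's port. The register replaces $\pi$ by $\tau_r^{A}\pi$, and forwards each copy to a readout vertex belonging to that qubit.
- **In the second half,** each readout vertex removes the copies using the original qubit and applies $\mathsf H$. It sends copies of the outcome to exactly those registers whose $B$ depends on it. Each register then replaces $\pi$ by $\tau_r^{B}\pi$.

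Spent wires are left as final wires. Every vertex is an isometry, and the schedule shows that the graph is acyclic.

*Step 5: each slot has the right causal order.* A directed path can pass from one cell to another only through a readout vertex, in some round $r$. The cell it leaves owns that qubit, and the cell it enters does not. The two cells therefore differ in coordinate $r$ and agree in all later coordinates.

Successive passages occur in strictly increasing rounds. If the last occurs in round $r$, it changes coordinate $r$, which all earlier passages preserved. Hence a path that leaves a cell never returns to it.

Within a cell, wires leaving a slot go only to the collector, which feeds neither the dealer nor any slot. The order induced on each slot is thus exactly that of $Q$.

*Step 6: each slot has the right measure.* Fix $\omega$ and one slot $\ell_0$ in one cell, which we call the marked cell. Insert the projectors for $x=c$ on the tracks of that slot. I claim that after step $t$, and after each round before step $t+1$, the state is a tensor product of the following factors. Each unmarked cell contributes

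$$\Phi_t=\frac1{\sqrt{(\#\Lambda)!}}\sum_\pi|\pi\rangle|\pi\rangle\bigotimes_{\ell\in\Lambda,\;i\in L_t}|X_i(\pi(\ell))\rangle .\tag{8}$$

The marked cell contributes the same sum, restricted to those $\pi$ with $X_i(\pi(\ell_0))=c_i$ for all tracks started so far. The links and spent wires contribute a unit vector independent of $c$.

Starts and ends preserve this form by construction. Consider round $r$. Because $\tau_r$ preserves $X_i$ for $i\in L_t$, the vector (8) is invariant when $\tau_r$ acts on both registers. The controlled operations therefore act as the identity on every unmarked cell, and these cells do not disturb their links.

It remains to consider the marked cell and its link. Let $C_A$ and $C_B$ be its two controlled operations. Split the link's Hadamard gates into those on owned qubits, which commute with $C_B$, and the others, which commute with $C_A$. Apart from the final copying of outcomes, the round acts as

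$$C_B\,\mathsf H_{\rm owned}\,\mathsf H_{\rm other}\,C_A=\mathsf H_{\rm owned}\;C_BC_A\;\mathsf H_{\rm other}.$$

By (F1), every basis component of $\mathsf H_{\rm other}|G\rangle^{\otimes h}$ has $A=B$. Since $\tau_r^2=1$, the product $C_BC_A$ acts there as the identity, whatever the state of the marked cell. This proves the claim.

At the end, distinct $c$ correspond to disjoint sets of permutations in the marked cell, so their vectors are orthogonal. The squared norm for $c$ is the fraction of $\lambda\in\Lambda$ with $X(\lambda)=c$. Different values of $\omega$ are orthogonal, and averaging over them gives $p(c)$. Thus (5) holds, and every slot is a pattern of type $\Pi$.

*Step 7: what happens in a history.* Fix any allowed history. In round $r$, the dealer of cell $\kappa$ has its permutation multiplied by $\tau_r^{f_r(\kappa)}$, where $f_r(\kappa)=A+B$ at its port. This bit depends only on $\kappa_r,\dots,\kappa_R$.

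Choose a cell uniformly, revealing its coordinates in the order $\kappa_R,\dots,\kappa_1$. By (7), given the coordinates already revealed, each $f_r$ equals 1 with probability $\frac12\pm2^{-h-1}$. Coupling one bit at a time, the law of $(f_1,\dots,f_R)$ is within $\delta$ of uniform.

Now choose a slot $\ell$ uniformly in that cell. Whatever the cell's initial permutation $\pi$, the point $\pi(\ell)$ is uniform in $\Lambda$. The slot's values are the record of a token that starts at $\pi(\ell)$ and is moved by the $\tau_r^{f_r}$. By Step 2, their law is within $3\delta$ of $q$. This law is the empirical distribution over all slots. ∎

Applied to a single track, the Corollary also answers a question of [1] for pattern rules. No outcome of positive measure can be precluded outright. Statistical predictions therefore need the threshold $\epsilon$, as they do classically.

## Conditioning on the Past

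Sorkin observed that restricting the quantum measure to histories through one slit destroys the prediction of a dark band, and he suggested a coarse-graining of the past as a remedy [1]. The present criterion needs none. For any event $B$ that is not precluded, define

$$\|A\mid B\|=\sup\{P(A\cap B)/P(B):P\text{ admissible},\ P(B)>0\}.$$

This is monotone and subadditive in $A$, and $\|B\mid B\|=1$. So the conditionally precluded events never cover $B$.

Arrival in a dark band is a null event on a single wire, so it has probability zero under every admissible $P$. It therefore stays precluded given any such $B$, including passage through a specified slit. If instead $A$ and $B$ concern an overlapping family of tracks, as when $B$ is a surviving record, Proposition 1 gives the usual rule $\|A\mid B\|=|A\cap B|/|B|$.

## When the Network Lies in a Spacetime

Theorem 3 was proved for abstract causal orders. The following elementary construction, for which I claim no novelty, realizes any of them in a globally hyperbolic spacetime.

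Number the vertices $1,\dots,V$ by a foliation, and draw the graph in $\mathbb R^3$ with smooth arcs and no crossings. Let $K_v$ consist of vertex $v$ and the adjacent closed halves of its arcs. Two such sets meet only when a wire joins their vertices. Let $d>0$ be less than the distance between any two that do not meet.

Let $W_v$ be the set of points with $|t-v|<1/3$ whose spatial position is within $d/3$ of $K_v$. Take the metric $-dt^2+\Omega^2d\mathbf x^2$, with $\Omega$ smooth and bounded between positive constants. Make $\Omega$ very small on $[v-\frac14,v+\frac14]\times K_v$, and greater than $3V/d$ outside all the $W_v$. Coordinate speeds are bounded, so the spacetime is globally hyperbolic. Place vertex $v$ at time $v$.

Each wire can be run along a timelike curve that travels to the midpoint of its arc, waits, and then finishes. Conversely, a causal curve between two vertices covers Euclidean distance less than $d/3$ outside the $W_v$. If it visits $W_u$ and next $W_v$, then $K_u$ and $K_v$ must meet, so a wire leads from $u$ to $v$. The causal order on the vertices is therefore exactly $\prec$.

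Could a rule do better by restricting itself to flat spacetime and using distances as well as order? For irreducibly null configurations it cannot.

**Proposition 2.** *Let a pattern lie in Minkowski spacetime of dimension at least three. Suppose that $c$ is irreducibly null and that $s_2$ is not in the causal past of $e_1$. Then some network in the same spacetime contains finitely many Poincaré images of the pattern, each with distribution $p$, such that every allowed history realizes $c$ in one of them.*

*Proof.* There are configurations $c'$ and $c''$ of positive probability that differ from $c$ only on track 1 and only on track 2, respectively. Choose $N$ with $1/N<\min(p(c'),p(c''))$.

Choose $T>\rho>0$ so that $T^2-4\rho^2$ is the squared interval from $e_1$ to $s_2$, counted positive when timelike. Let $\mathbf n_1,\mathbf n_2,\mathbf n_3$ be coplanar unit vectors at $120^\circ$. Place image $k$ of the pattern with $e_1$ at $(0,\rho\mathbf n_k)$ and $s_2$ at $(T,-\rho\mathbf n_k)$. Since $|\mathbf n_k+\mathbf n_l|=1$ for $l\neq k$, each $e_1$ is in the timelike past of the other two points $s_2$.

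Replace each image by a group of $N$ slightly translated ones, indexed by $1,\dots,N$. Put a readout vertex just to the future of the points $e_1$ in each group.

A source in the remote past prepares $|G\rangle$. It also selects two distinct indices uniformly and marks them $\theta=0$ and $\theta=1$. It draws a configuration $\omega$ with law proportional to $p-(\delta_{c'}+\delta_{c''})/N$. These choices are broadcast and permanently recorded.

Unmarked images display $\omega$. In a marked image of group $k$:

- track 1 displays $c_1$ if $a_k=\theta$, and $c_1'$ otherwise;
- track 2 displays $c_2''$ if $b_k=\theta$, and $c_2$ otherwise;
- every other track $i$ displays $c_i$.

Readout $k$ uses qubit $k$ to erase the values arriving from track 1 of its group. It then applies $\mathsf H$ and sends $y_k$ to the points $s_2$ of the other groups.

Projectors inserted in one image of group $k$ disturb only qubit $k$. By (F1), a marked image therefore shows $c''$ or $c'$, each with measure $1/2$, and the two decohere because $b_k$ is recorded. Averaging over the source's choices gives $p$.

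By (F2), every allowed history has $a_k\ne b_k$ for some $k$. The image of that group marked $\theta=a_k$ displays $c$. ∎

## What Remains?

Theorem 2 applies to all events, but optimality has been proved only for patterns, and only against rules that consult the type of the pattern. I have not determined the best rule for families of variables that interfere with one another. Nor does Theorem 3 constrain rules that inspect the whole surrounding network.

In flat spacetime, Proposition 2 settles which irreducibly null configurations may be precluded. Whether the full frequency $\beta$ can always be forced there is open.

Finally, the networks considered here are finite and their causal order is fixed. A foliation in the present sense is a natural labelling of a causal set, so (4) suggests a criterion for the case in which the order itself is dynamical. Its consistency in that setting would need a new proof.
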